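\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,microtype}

\newtheorem{lem}{Lemma}
\newtheorem{propn}{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ju}{\langle u\rangle}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{The Discrete Spherical Maximal Function: \\ A short proof using Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the discrete spherical maximal function is bounded on $\ell^2(\Z^d)$ for $d\geq5$. The operator is dominated pointwise by an integral of Gaussian maximal operators, and one comparison with the Hardy--Littlewood maximal function bounds all of these.
\end{abstract}
\maketitle

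\setlength{\parskip}{3pt}

\section{Introduction}

Bourgain's work on averages along the squares \cite{B88} brought the circle method into the theory of maximal operators. One of its best known applications is the lattice version, due to Magyar, Stein and Wainger \cite{MSW}, of Stein's spherical maximal theorem \cite{St76}.

Fix $d\geq5$. Throughout, $m$ and $n$ lie in $\Z^d$, and $\la\geq1$ is a radius with $\la^2\in\N$. If $N_\la$ is the number of $m$ with $|m|=\la$, then we have the classical bound (see \cite{V})
\begin{equation}\label{count}
N_\la\geq c_d\,\la^{d-2},\qquad c_d>0.
\end{equation}
The operators to be studied are
\[
A_\la f(n)=\frac1{N_\la}\sum_{|m|=\la}f(n-m)\qquad\text{and}\qquad A_*f(n)=\sup_\la|A_\la f(n)|.
\]

By \cite{MSW}, $A_*$ is bounded on $\ell^p(\Z^d)$ exactly when $p>d/(d-2)$. That proof replaces $A_\la$ by a main term built from Gauss sums and Euclidean spherical means, bounds the main term by transference from Stein's theorem, and then estimates the error. The refinements of Ionescu \cite{I} and of Kesler, Lacey and Mena \cite{KLM} start from the same decomposition. The recent dimension-free estimates of Hormozi, Niksi\'nski and Wr\'obel \cite{HNW} use an approximation by discrete Gaussians for $\la\leq d^2$, and rely on earlier work for the large radii.

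Closest to this note is the direct argument for $p=2$ of Lyall, Magyar, Newman and Woolfitt \cite{LMNW}. They split $\widehat f$ into a two-parameter family of pieces near the rationals with denominator $q_j=\lcm\{1,\dots,2^j\}$. They obtain a gain for each piece at a single dyadic scale, through a case analysis on Farey arcs and a count of primes, and then sum the scales by an almost orthogonality lemma.\footnote{In the arXiv version of \cite{LMNW} this lemma (Lemma 1) does not hold as stated: at the frequency $(1/q_{j+1},0,\dots,0)$ the summands equal $1$ for all large $k$. We use no result of that paper.}

Here we do not decompose $f$, we do not separate a main term from an error in $A_\la$, and we treat all arcs alike. We take absolute values inside the circle method integral, as Magyar \cite{M} did for a single dyadic scale. The new point is to write the arc around $a/q$ at scale $R$ as $a/q+u/(2R^2)$ and to take the supremum over \emph{all} scales with $a/q$ and $u$ held fixed. Up to Gauss sums, what results is a heat maximal function along a ray of complex times, and Dirichlet's principle says precisely that the real part of the time is at least a constant multiple of $q^2$. Such an operator is easily compared with a positive average over $q\Z^d$. The devices used in the comparison are old: the Gauss sums are factored out as in \cite{B88,MSW}, and the difference is controlled by a square function as in \cite{St70,St76}. Apart from \eqref{count} and Dirichlet's principle, we need only Poisson summation, Plancherel's theorem and the Hardy--Littlewood maximal theorem.

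We shall prove the following.

\begin{thm}\label{Thm1}
For each $d\geq5$ there is a constant $C_d$ such that $\|A_*f\|_2\leq C_d\|f\|_2$ for all $f\in\ell^2(\Z^d)$.
\end{thm}

\section{The key estimate for Gaussian maximal operators}

We write $e(t)=e^{2\pi it}$, $\ju=|1+iu|$ and $\widehat f(\A)=\sum_m f(m)e(-m\cdot\A)$. The constants implied by $\ll$ depend on $d$ alone.

Given a reduced fraction $a/q\in(0,1]$ and $u\in\R$, call $R\in\{1,2,4,\dots\}$ \emph{admissible} if $q\ju\leq3R$, and define
\[
K_R(m)=R^{-d}\,e(a|m|^2/q)\,e^{-\pi(1-iu)|m|^2/R^2},\qquad
T_{a/q,u}f=\sup_{R\text{ admissible}}|f*K_R|.
\]

\begin{propn}\label{MainProp}
For all $a/q$ and $u$ as above,
\[
\|T_{a/q,u}f\|_2\ll q^{-d/2}\ju^{-(d-1)/2}\,\|f\|_2.
\]
\end{propn}

Let $\HH f(n)$ be the supremum of the averages of $|f|$ over the lattice points of the balls centered at $n$. The Hardy--Littlewood theorem states that $\HH$ is bounded on $\ell^2(\Z^d)$ and of weak type $(1,1)$. The kernel $\phi_\sigma(m)=\sigma^{-d}e^{-\pi|m|^2/\sigma^2}$ is radially decreasing and has total mass at most $(1+1/\sigma)^d$, so
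\begin{equation}\label{HL}
\sup_{\sigma\geq1/3}|f|*\phi_\sigma\ll\HH f.
\end{equation}

We deduce Theorem \ref{Thm1} from Proposition \ref{MainProp} in Section \ref{ThmProof} and prove the proposition in Section \ref{PropProof}. With a few more lines, given in Section \ref{Extra}, the same argument recovers Ionescu's endpoint estimate \cite{I} and the mollified estimate \cite[Theorem 2]{LMNW}. Neither is needed for Theorem \ref{Thm1}.

\begin{thm}\label{Thm2}
Let $d\geq5$.
\begin{enumerate}
\item[(i)] For finite $F\subset\Z^d$ and $\beta>0$ we have $|\{A_*1_F>\beta\}|\ll\beta^{-d/(d-2)}|F|$.
\item[(ii)] Let $0<\eta\leq1$ and $L>0$. If $\widehat f$ vanishes within distance $1/L$ of $q^{-1}\Z^d$ for every $q\leq\eta^{-2}$, then $\bigl\|\sup_{\la\geq\eta^{-2}L}|A_\la f|\bigr\|_2\ll\eta\|f\|_2$.
\end{enumerate}
\end{thm}

Interpolating (i) with the trivial $\ell^\infty$ bound gives the whole range $p>d/(d-2)$ of \cite{MSW}.

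\section{Proof of Theorem \ref{Thm1}}\label{ThmProof}

\subsection{A pointwise bound}

Sums over $a/q$ run over the reduced fractions in $(0,1]$.

\begin{lem}\label{Pointwise}
At every point of $\Z^d$,
\[
A_*f\ll\sum_{a/q}\int_\R T_{a/q,u}f\,du.
\]
\end{lem}

\begin{proof}
Given $\la$, let $R$ be the power of two with $\la\leq R<2\la$. By orthogonality,
\[
N_\la A_\la f(n)=e^{\pi\la^2/R^2}\int_\T e(-\la^2t)\sum_m f(n-m)\,e(t|m|^2)\,e^{-\pi|m|^2/R^2}\,dt.
\]
By Dirichlet's principle, the arcs $|t-a/q|\leq1/(qR)$ with $q\leq R$ cover $\T$. On such an arc put $t=a/q+u/(2R^2)$, so that $|u|\leq2R/q$ and the sum over $m$ equals $R^d(f*K_R)(n)$. Taking absolute values gives
\[
|A_\la f(n)|\leq\frac{e^\pi R^{d-2}}{2N_\la}\sum_{a/q:\,q\leq R}\ \int_{|u|\leq2R/q}|f*K_R(n)|\,du.
\]
The factor in front is $\ll1$ by \eqref{count}, and $R$ is admissible because $q\ju\leq q+q|u|\leq3R$.
\end{proof}

\subsection{Proof that Proposition \ref{MainProp} implies Theorem \ref{Thm1}}

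At most $q$ of the fractions have denominator $q$. Hence Lemma \ref{Pointwise}, Minkowski's inequality and Proposition \ref{MainProp} give
\[
\|A_*f\|_2\ll\sum_{q=1}^\infty q^{1-d/2}\int_\R\ju^{-(d-1)/2}\,du\ \|f\|_2,
\]
and both the sum and the integral converge for $d\geq5$.\qed

\section{Proof of Proposition \ref{MainProp}}\label{PropProof}

Fix $a/q$ and $u$. Below $R$ is always admissible and $r=R/\ju$, so that $r\geq q/3$. We shall compare $K_R$ with the positive kernel
\[
P_R(m)=q^d\,1_{q\Z^d}(m)\,\phi_r(m).
\]
On each coset of $q\Z^d$, identified with $\Z^d$, convolution with $P_R$ is convolution with $\phi_{r/q}$. Applying \eqref{HL} on each coset and summing the squares of the norms, we get
\begin{equation}\label{Positive}
\bigl\|\sup_R|g*P_R|\bigr\|_2\ll\|g\|_2\qquad\text{for all }g\in\ell^2(\Z^d).
\end{equation}

Next we compute the two multipliers. If $c$ is $q$-periodic on $\Z^d$, $\chi(m)=\sum_{\ell\bmod q}c(\ell)e(m\cdot\ell/q)$ and $\operatorname{Re}z>0$, then Poisson summation gives
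\[
\sum_m\chi(m)\,z^{-d/2}e^{-\pi|m|^2/z}\,e(-m\cdot\A)=\sum_{\ell\in\Z^d}c(\ell)\,e^{-\pi z|\A-\ell/q|^2}.
\]
Use this first with $c\equiv1$ and $z=r^2$, and then with $\chi(m)=e(a|m|^2/q)$ and $z=R^2/(1-iu)=r^2(1+iu)$. Writing $x_\ell=r|\A-\ell/q|$, we find that
\begin{equation}\label{Multipliers}
\widehat{P_R}(\A)=\sum_{\ell\in\Z^d}e^{-\pi x_\ell^2},\qquad
\widehat{K_R}(\A)=\sum_{\ell\in\Z^d}G(\ell)\,e^{-\pi(1+iu)x_\ell^2},
\end{equation}
where
\[
G(\ell)=(1-iu)^{-d/2}\,q^{-d}\sum_{b\bmod q}e\bigl((a|b|^2-b\cdot\ell)/q\bigr).
\]
By the usual differencing, the squared modulus of the sum over $b$ is at most $\sum_{h\bmod q}|\sum_{b\bmod q}e(2ab\cdot h/q)|\leq(2q)^d$. Hence
\[
|G(\ell)|\leq B:=2^{d/2}q^{-d/2}\ju^{-d/2}.
\]

Let $\ell_\A$ be the point of $\Z^d$ with $q\A-\ell_\A\in[-\frac12,\frac12)^d$. Since $G$ is $q$-periodic, $G(\ell_\A)$ is a function on $\T^d$, and we may define $g$ by $\widehat g(\A)=G(\ell_\A)\widehat f(\A)$. This function does not depend on $R$, and $\|g\|_2\leq B\|f\|_2$. Now
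\[
T_{a/q,u}f\leq\sup_R|g*P_R|+\Bigl(\sum_R|f*K_R-g*P_R|^2\Bigr)^{1/2}.
\]
By \eqref{Positive} the first term has norm $\ll B\|f\|_2$. By Plancherel's theorem, the proposition will therefore follow once we show that, uniformly in $\A$,
\begin{equation}\label{Goal}
\sum_R\bigl|\widehat{K_R}(\A)-G(\ell_\A)\widehat{P_R}(\A)\bigr|\ll B\ju^{1/2}.
\end{equation}

For every $\ell\in\Z^d$ we have
\[
\bigl|G(\ell)e^{-\pi iux_\ell^2}-G(\ell_\A)\bigr|\leq12B\ju^{1/2}x_\ell.
\]
For $\ell=\ell_\A$ this holds because $|e^{iy}-1|\leq\min(2,|y|)\leq\sqrt{2|y|}$. For $\ell\neq\ell_\A$ it holds because the left side is at most $2B$, while $x_\ell\geq|q\A-\ell|/3\geq1/6$. So by \eqref{Multipliers} the left side of \eqref{Goal} is at most $12B\ju^{1/2}$ times
\begin{equation}\label{Sum}
\sum_{\ell\in\Z^d}\sum_Rx_\ell\,e^{-\pi x_\ell^2}\leq\sum_{\ell\in\Z^d}e^{-|q\A-\ell|^2/9}\sum_Rx_\ell\,e^{-x_\ell^2}\ll1.
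\end{equation}
Here we used $x_\ell\geq|q\A-\ell|/3$ once more, and the inner sum is bounded because $x_\ell$ doubles when $R$ does. This proves \eqref{Goal}, and with it Proposition \ref{MainProp} and Theorem \ref{Thm1}.\qed

\section{Proof of Theorem \ref{Thm2}}\label{Extra}

For (i) we use Bourgain's splitting argument \cite{B85}, as Ionescu does. Since $A_*1_F\leq1$, we may assume that $\beta<1$. Put $Q=\beta^{-1/(d-2)}$. Since $|K_R|=\phi_R$, \eqref{HL} gives $T_{a/q,u}1_F\ll\HH1_F$. The range $q\leq Q$, $|u|\leq Q/q$ in Lemma \ref{Pointwise} thus contributes $\ll Q^2\HH1_F$. By Proposition \ref{MainProp}, the rest has $\ell^2$ norm
\[
\ll\Bigl(\sum_{q>Q}q^{1-d/2}+\sum_{q\leq Q}q^{1-d/2}(Q/q)^{(3-d)/2}\Bigr)|F|^{1/2}\ll Q^{2-d/2}|F|^{1/2}.
\]
The weak type $(1,1)$ bound for $\HH$ and Chebyshev's inequality now give
\[
|\{A_*1_F>\beta\}|\ll\bigl(Q^2\beta^{-1}+Q^{4-d}\beta^{-2}\bigr)|F|=2\beta^{-d/(d-2)}|F|.
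\]

For (ii), only scales $R\geq\eta^{-2}L$ arise in the proof of Lemma \ref{Pointwise}, so we restrict $T_{a/q,u}$ to these. By Proposition \ref{MainProp}, the denominators $q>\eta^{-2}$ contribute $\ll\eta^{d-4}\|f\|_2$. If $q\leq\eta^{-2}$ and $\widehat f(\A)\neq0$, then $1\leq\eta^2\ju x_\ell$ for all $\ell$, and so \eqref{Multipliers} and \eqref{Sum} give $\sum_R|\widehat{K_R}(\A)|\ll\eta^2\ju B$. By Plancherel's theorem these denominators contribute
\[
\ll\eta^2\sum_{q=1}^\infty q^{1-d/2}\int_\R\ju^{1-d/2}\,du\ \|f\|_2\ll\eta^2\|f\|_2.
\]
As $\eta^{d-4}+\eta^2\leq2\eta$, the proof is complete.\qed

\end{document}
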